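\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{E}}
\renewcommand{\P}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\I}[1]{\mathbf{1}_{[#1]}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\dstat}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\convp}{\stackrel{\mathrm{p}}{\to}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Packing and covering random trees with arbitrary degrees}
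\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the packing and covering numbers of a random tree are concentrated at every radius, with no assumption on the degrees. In a uniform tree with prescribed degrees, the largest number of vertices at mutual distance at least $s$ satisfies a Bernstein inequality with absolute constants. The centring is computed from the empirical degree distribution.

For critical Bienaym\'e trees in the domain of attraction of a stable law of index in $(1,2]$, the centring can be taken deterministic, and we find its asymptotics in closed form. In particular, the universal constant in the finite variance law of large numbers of Atamanchuk, Briend, Donderwinkel and Herrera equals $\Gamma(1/4)^4/(4\pi)$. For the Brownian and stable continuum trees we obtain almost sure asymptotics with an error term.

We also prove that the burning number of a critical Bienaym\'e tree with $n$ vertices and finite offspring variance $\sigma^2$, divided by $(n/\sigma^2)^{1/3}$, converges to a universal constant. This settles a question of Devroye, Eide and Pra\l at.
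\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are two standard ways to measure a compact metric space $X$ at a scale $r>0$.

\begin{dfn}[Covering]
The covering number $\cC_r(X)$ is the least number of open balls of radius $r$, centred in $X$, whose union is $X$.
\end{dfn}

\begin{dfn}[Packing]
An $r$-packing is a subset of $X$ whose points are at mutual distance at least $r$. The packing number $\cP_r(X)$ is the largest size of an $r$-packing.
\end{dfn}

We regard a finite tree $t$ as its vertex set with the graph distance. In these conventions, the duality theorem of Meir and Moon \cite{MM75} gives the second of the identities
\begin{equation}\label{eq:dual}
\cP_r(t)=\cP_{\lceil r\rceil}(t),\qquad \cC_r(t)=\cP_{2\lceil r\rceil-1}(t).
\end{equation}
It is therefore enough to study $\cP_s$ for integers $s\ge2$.

All offspring distributions $\mu=(\mu_d)_{d\ge0}$ below satisfy $0<\mu_0<1$. We write $T_\mu$ for a $\mu$-Bienaym\'e tree, and $T_n$ for $T_\mu$ conditioned to have $n$ vertices, for those $n$ where this is possible. Packings of random trees at a fixed radius go back to Meir and Moon \cite{MM77}. Growing radii were treated recently by Atamanchuk, Briend, Donderwinkel and Herrera \cite{ABDH}. Their main theorem says that if $\mu$ has mean $1$ and variance $\sigma^2<\infty$, and $1\ll\gamma_n\ll\sqrt n$, then
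\begin{equation}\label{eq:ABDH}
\frac{\sigma^2\gamma_n^2}{n}\cP_{\gamma_n}(T_n)\convp\fC
\qquad\text{and}\qquad
\frac{4\sigma^2\gamma_n^2}{n}\cC_{\gamma_n}(T_n)\convp\fC .
\end{equation}
The constant $\fC$ does not depend on $\mu$. It is described there through the law of a functional of a Brownian tree, and is not evaluated.

\subsection{Our contribution}

We remove the assumptions on the degrees and on the radius, replace convergence in probability by an exponential inequality, and compute the constant.

Fix an integer $s\ge2$ and put $m=\lceil s/2\rceil-1$. As in \cite{ABDH}, the \emph{type} $\tau(t)$ of a rooted tree is the largest distance from the root to a maximum $s$-packing. For an offspring distribution $\mu$ of mean at most $1$, set
\[
c_s(\mu)=\P{\tau(T_\mu)=m},\qquad
g_\mu(v)=1-\sum_{d\ge0}\mu_d(1-v)^d,\qquad \psi_\mu(v)=v-g_\mu(v).
\]
The law of $\tau(T_\mu)$ solves the explicit finite system \eqref{eq:system}. The \emph{degree statistic} of a plane tree is the sequence $\dstat=(\dstat_d)_{d\ge0}$, where $\dstat_d$ counts the vertices with $d$ children. If the tree has $n\ge2$ vertices, then $\dstat/n$ is an offspring distribution of mean $1-1/n$.

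\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $T$ be uniform among the plane trees with $n\ge2$ vertices and a given degree statistic $\dstat$. Let $s\ge2$ and $K=nc_s(\dstat/n)$. Then for all $u>0$,
\begin{equation}\label{eq:main}
\P{|\cP_s(T)-K|\ge u}\le C\exp\left(-\frac{u^2}{C(K+u)}\right).
\end{equation}
\end{thm}

Along any sequence of degree statistics and radii, $\cP_s(T)/K\convp1$ if $K\to\infty$, and $\cP_s(T)$ is tight if $K$ is bounded. So a law of large numbers holds whenever the packing number diverges.

The tree $T_n$ is uniform given its degree statistic. Hence Theorem~\ref{thm:main} applies to it for every offspring distribution, with $K$ computed from the observed degrees. In Appendix~\ref{app:example} we show that this random centring cannot always be replaced by $nc_s(\mu)$, even for critical $\mu$. It can be replaced when $\mu$ is critical and in the domain of attraction of a stable law of index $\alpha\in(1,2]$, which means that $\psi_\mu$ varies regularly at $0$ with index $\alpha$. With $\mathrm B$ the beta function, put
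\[
\fC_\alpha=\frac12\left(\frac1\alpha\,\mathrm B\Big(\frac1{2\alpha},\frac{\alpha-1}{2\alpha}\Big)\right)^{\alpha/(\alpha-1)} .
\]

\begin{thm}\label{thm:bien}
Let $\mu$ be critical and in the domain of attraction of a stable law of index $\alpha\in(1,2]$. For large real $r$, let $q(r)$ be the solution in $(0,1]$ of $\psi_\mu(q)=q/r$.
\begin{enumerate}
\item[(i)] For all $n,s\ge2$, the inequality \eqref{eq:main} holds for $T=T_n$ and $K=nc_s(\mu)$, with $C$ depending only on $\mu$.
\item[(ii)] As $s\to\infty$, we have $c_s(\mu)\sim\fC_\alpha\,q(s)/s$.
\end{enumerate}
Consequently, if $\gamma_n\to\infty$ and $nq(\gamma_n)/\gamma_n\to\infty$, then
\[
\frac{\gamma_n}{nq(\gamma_n)}\cP_{\gamma_n}(T_n)\convp\fC_\alpha
\qquad\text{and}\qquad
\frac{\gamma_n}{nq(\gamma_n)}\cC_{\gamma_n}(T_n)\convp2^{-\alpha/(\alpha-1)}\fC_\alpha .
\]
\end{thm}

\begin{cor}\label{cor:constant}
The limit in \eqref{eq:ABDH} is
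\[
\fC=\frac{\Gamma(1/4)^4}{4\pi}=13.750\ldots
\]
Under the same assumptions, $\cP_{\gamma_n}(T_n)=nc_{\lceil\gamma_n\rceil}(\mu)+O_{\mathrm p}(\sqrt n/\gamma_n)$.
\end{cor}

The scale $\sqrt K$ in Theorem~\ref{thm:bien}(i) cannot be reduced in general. For $s=2$ and uniform labelled trees, the fluctuations are Gaussian of that order \cite{Pittel}.

Our bounds are uniform in $n$, so they pass to the scaling limit. Let $\cT_\alpha$ be the stable tree of mass $1$ with branching mechanism $\lambda^\alpha$. The Brownian continuum random tree, normalised as in \cite{ABDH}, is $\cT=\sqrt2\,\cT_2$. For these spaces $\cC_\delta=\cP_{2\delta}$ \cite[Appendix A]{ABDH}. Duquesne and Le Gall \cite[Proposition 5.2]{DLG} found the order of magnitude of their covering numbers, and \cite{ABDH} gives $\delta^2\cP_\delta(\cT)\convp\fC$.

\begin{thm}\label{thm:crt}
Let $\alpha\in(1,2]$ and $K_\delta=\fC_\alpha\delta^{-\alpha/(\alpha-1)}$. There is $C=C(\alpha)$ such that for all $\delta,u>0$,
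\[
\P{|\cP_\delta(\cT_\alpha)-K_\delta|\ge u}\le C\exp\left(-\frac{u^2}{C(K_\delta+u)}\right).
\]
Almost surely, $\cP_\delta(\cT_\alpha)=K_\delta+O(\sqrt{K_\delta\log K_\delta})$ as $\delta\to0$. In particular, almost surely,
\[
\cP_\delta(\cT)=\frac{\Gamma(1/4)^4}{4\pi\delta^2}+O\Big(\delta^{-1}\sqrt{\log(1/\delta)}\Big).
\]
\end{thm}

\textbf{Application to graph burning.} The burning number $\cB(t)$ is the least $k$ for which $t$ is a union of open balls with radii $1,\dots,k$. Devroye, Eide and Pra\l at \cite{DEP} showed that $\cB(T_n)$ has order $n^{1/3}$ when $\mu$ is critical with finite variance. They asked for a limit theory, and in particular for conditions under which $\e\cB(T_n)/(n/\sigma^2)^{1/3}$ tends to a universal constant. In \cite{ABDH}, the ratio $\cB(T_n)/(n/\sigma^2)^{1/3}$ is confined asymptotically between $(\fC/4)^{1/3}$ and $(2\fC)^{1/3}$. We show that it always converges.

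\begin{thm}\label{thm:burn}
There is a constant $\fB$ such that, for every $\mu$ with mean $1$ and variance $\sigma^2<\infty$,
\[
\frac{\cB(T_n)}{(n/\sigma^2)^{1/3}}\to\fB\qquad\text{in probability and in }L^1 .
\]
Moreover $\fC/4\le\fB^3\le3\fC/4$, so that $1.50<\fB<2.18$.
\end{thm}

We do not determine $\fB$, and we do not prove a central limit theorem for packing numbers.

\subsection{Outline of the paper}\label{subsec:outline}

The proof of \eqref{eq:ABDH} in \cite{ABDH} goes through the local limit of a random skeleton. We instead compare the packing number with an occupancy problem.

Let $T$ be a random tree with $n\ge2$ vertices which is uniform given its degree statistic. Write down each vertex once for each of its children, and shuffle this \emph{list} of $n-1$ entries uniformly. A position is a \emph{repeat} if its vertex also occurs at an earlier position. By convention, all positions $i\ge n$ are repeats. Let $\Lambda(S)$ be the number of repeats in a finite set $S\subset\N=\{1,2,\dots\}$.

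Given an offspring distribution $\nu$ of mean at most $1$, define
\[
G(x)=n\,g_\nu\big(\min(x/n,1)\big),\qquad\Psi(x)=x-G(x)\qquad(x\ge0).
\]
The function $G$ is concave, $\Psi$ is convex, and both have slopes in $[0,1]$. For any function $f$ and interval $I=(x,y]$ we write $f(I)=f(y)-f(x)$. For finite $S\subset\N$ we write $f(S)=\sum_{i\in S}(f(i)-f(i-1))$, and we identify $\{x+1,\dots,y\}$ with $(x,y]$.

\begin{dfn}
Let $A\ge1$. The tree $T$ is \emph{$(\nu,A)$-regular} if, for all finite $S\subset\N$ and $u>0$, the bound
\begin{equation}\label{eq:regular}
\P{|\Lambda(S)-\Psi(S)|\ge u}\le A\exp\left(-\frac{u^2}{A(z+u)}\right)
\end{equation}
holds with $z=\Psi(S)$, and also holds with $z=G(S)$ whenever $S$ is an interval.
\end{dfn}

This condition does not involve $s$, but it controls the packing number at every radius.

\begin{prop}\label{prop:criterion}
If $T$ is $(\nu,A)$-regular, then for every $s\ge2$ the inequality \eqref{eq:main} holds with $K=nc_s(\nu)$ and with $C$ depending only on $A$.
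\end{prop}

Section~\ref{sec:types} expresses the packing number through the types of the subtrees. In Section~\ref{sec:coupling} we guess how many vertices have each type, and build $T$ from its list so that the guess is nearly respected. Every guess yields an upper and a lower bound on $\cP_s(T)$. In Section~\ref{sec:conc} we choose two guesses for which these bounds nearly meet, which proves Proposition~\ref{prop:criterion}.

The construction of $T$ is an adaptive form of the Pr\"ufer code. Its closest precedent is the slither code of W\"astlund \cite{Was}, which expresses the exact law of $\cP_2$ for a uniform labelled tree through the repeats in a sequence of die rolls.

The next two propositions are proved in Sections~\ref{sec:repeats} and~\ref{sec:constant}.

\begin{prop}\label{prop:regular}
The tree of Theorem~\ref{thm:main} is $(\dstat/n,A)$-regular for an absolute constant $A$. The tree $T_n$ of Theorem~\ref{thm:bien} is $(\mu,A)$-regular for some $A$ depending only on $\mu$.
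\end{prop}

\begin{prop}\label{prop:integral}
For every critical $\mu$, as $s\to\infty$,
\[
\int_0^1\frac{dv}{\sqrt{\psi_\mu(v)^2+4c_s(\mu)^2}}\sim\frac s2 .
\]
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bien} and Corollary~\ref{cor:constant}]
Theorem~\ref{thm:main} and Theorem~\ref{thm:bien}(i) follow from Propositions~\ref{prop:criterion} and~\ref{prop:regular}.

For (ii), write $\psi=\psi_\mu$ and $c=c_s(\mu)$. The integral in Proposition~\ref{prop:integral} is at most $1/(2c)$, so $c\to0$. Define $v_s$ by $\psi(v_s)=2c$ and substitute $v=zv_s$. By Potter's bounds \cite[Theorem 1.5.6]{BGT} and dominated convergence, the integral is asymptotic to $J_\alpha v_s/\psi(v_s)$, where
\[
J_\alpha=\int_0^\infty\frac{dz}{\sqrt{1+z^{2\alpha}}}=\frac1{2\alpha}\,\mathrm B\Big(\frac1{2\alpha},\frac{\alpha-1}{2\alpha}\Big).
\]
Thus $\psi(v_s)/v_s\sim2J_\alpha/s$. The function $\psi(v)/v$ is increasing and regularly varying of index $\alpha-1$, so $v_s\sim(2J_\alpha)^{1/(\alpha-1)}q(s)$. Hence $c=\psi(v_s)/2\sim\fC_\alpha q(s)/s$. The two limits follow from (i), (ii), \eqref{eq:dual} and the regular variation of $q$.

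If the variance is finite, then $\psi(v)\sim\sigma^2v^2/2$ and $q(s)\sim2/(\sigma^2s)$. We recover \eqref{eq:ABDH} with $\fC=2\fC_2=\frac14\mathrm B(\frac14,\frac14)^2=\Gamma(1/4)^4/(4\pi)$, and (i) gives the error term.
\end{proof}

Theorems~\ref{thm:crt} and~\ref{thm:burn} are deduced from Theorem~\ref{thm:bien} in Sections~\ref{sec:crt} and~\ref{sec:burn}.

\subsection{The origin of the limiting constant}

Here is an informal account of Proposition~\ref{prop:integral}. Let $p_a=\P{\tau(T_\mu)=a}$, and let $V_k=p_{m-k}+\dots+p_{m+k-1}$ be the mass of the $2k$ middle types. The type recursion shows that the difference $p_{m-k}-p_{m+k}$ equals $\psi_\mu(V_k)$, and that the product $p_{m-k}p_{m+k}$ stays close to $p_m^2=c_s(\mu)^2$. A difference and a product determine a sum, so
\[
V_{k+1}-V_k\approx\sqrt{\psi_\mu(V_k)^2+4c_s(\mu)^2}.
\]
The sequence $V_k$ must travel from $0$ to $1$ in about $s/2$ steps, and this fixes $c_s(\mu)$. When $\psi_\mu$ is quadratic, the travel time is a lemniscatic integral, which accounts for $\Gamma(1/4)$.

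\begin{rem}
In this paper $\fC$ always denotes the limit in \eqref{eq:ABDH}. The expression displayed for it in \cite[Section 1.3]{ABDH} should be multiplied by $16$. Its derivation replaces $\int_0^{s/2}2\,dv/(2+v)=2\log s-\log16+o(1)$ by $2\log s$. Our proofs do not use that expression.
\end{rem}

\section{Tree formalisms and types}\label{sec:types}

\subsection{Conditioned Bienaym\'e trees}
Discrete trees are finite, rooted and plane. We write $\rho$ for the root, $\#t$ for the number of vertices, and $t^{\uparrow v}$ for the subtree formed by $v$ and its descendants.

Let $(\xi_i)_{i\in\Z}$ be independent with law $\mu$, and put $\Sigma_j=\xi_1+\dots+\xi_j$. List the out-degrees of $T_n$ in depth-first order and apply a uniform cyclic shift. By the cycle lemma \cite[Section 15]{Janson}, the resulting vector $(d_1,\dots,d_n)$ has the law of $(\xi_1,\dots,\xi_n)$ given $\Sigma_n=n-1$.

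\begin{lem}\label{lem:density}
Let $\mu$ be as in Theorem~\ref{thm:bien} and $n\ge2$. The joint law of any $j\le\lceil n/2\rceil$ of the $d_i$ has density at most $C(\mu)$ with respect to $\mu^{\otimes j}$.
\end{lem}

\begin{proof}
The density is at most $\sup_k\P{\Sigma_{n-j}=k}/\P{\Sigma_n=n-1}$. This ratio is bounded by Gnedenko's local limit theorem \cite[Section 8.4]{BGT}, because the limiting stable density is bounded and is positive at $0$.
\end{proof}

\subsection{The type recursion}
The recursion in this subsection is due in substance to Meir and Moon \cite{MM77}, and appears for trees with edge lengths in \cite[Section 3]{ABDH}. We prove the form that we need.

Fix a vertex $v$ of a tree. For a non-empty vertex set $X$, let $a(X)$ be the largest distance from $v$ to a maximum $s$-packing of $X$, and let $D(X)=\cP_s(X)-\I{a(X)\le m}$.

\begin{lem}\label{lem:merge}
Let $X,Y$ be disjoint and non-empty, with $d(x,y)=d(x,v)+d(v,y)$ for all $x\in X$ and $y\in Y$. Then $a(X\cup Y)$ is whichever of $a(X)$ and $a(Y)$ is closer to $s/2-1/4$. Moreover, $D(X\cup Y)=D(X)+D(Y)$ and $\cP_s(X\cup Y)\ge\cP_s(X)+\cP_s(Y)-1$.
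\end{lem}

\begin{proof}
Suppose that $a=a(X)\ge b=a(Y)$, and take maximum packings $P_X,P_Y$ attaining these values.

If $a+b\ge s$, then $P_X\cup P_Y$ is a packing. So every maximum packing of $X\cup Y$ is maximum on both parts, and $a(X\cup Y)=b$. Since $a>m$, the function $D$ is additive.

If $a+b<s$, no packing is maximum on both parts. Delete from $P_Y$ its point at distance $b$ from $v$. The remaining points of $P_Y$ are at distance at least $s-b>a$ from $v$, so together with $P_X$ they form a packing. Thus $\cP_s(X\cup Y)=\cP_s(X)+\cP_s(Y)-1$ and $a(X\cup Y)\ge a$. Every packing of this size is maximum on one part, so $a(X\cup Y)=a$. Since $b\le m$, the function $D$ is again additive.

Finally, when $a>b$, the value $a$ is the closer one to $s/2-1/4$ exactly when $a+b<s$.
\end{proof}

In particular, if deleting an edge splits $t$ into $t_1$ and $t_2$, then
\begin{equation}\label{eq:cut}
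\cP_s(t_1)+\cP_s(t_2)\le\cP_s(t)+1 .
\end{equation}
Arrange $a\in\{0,\dots,s-1\}$ by increasing distance from $a+1$ to $s/2-1/4$. This gives the \emph{priority order}
\begin{equation}\label{eq:order}
\begin{array}{ll}
m,\ m-1,\ m+1,\ m-2,\ \dots,\ 0,\ s-2,\ s-1&\text{ for even }s,\\
m-1,\ m,\ m-2,\ m+1,\ \dots,\ 0,\ s-2,\ s-1&\text{ for odd }s.
\end{array}
\end{equation}
Apart from the final entry, the values below $m$ alternate with the other values. We call $\tau(v)=\tau(t^{\uparrow v})$ the type of the vertex $v$.

\begin{lem}\label{lem:rule}
Types lie in $\{0,\dots,s-1\}$. A leaf has type $0$. Any other vertex has type $a+1$ modulo $s$, where $a$ is the earliest of its children's types in the priority order. Moreover,
\begin{equation}\label{eq:count}
\cP_s(t)=\#\{v\ne\rho:\tau(v)=m\}+\I{\tau(\rho)\le m}.
\end{equation}
\end{lem}

\begin{proof}
We argue by induction, using Lemma~\ref{lem:merge} to merge $\{v\}$ with the subtrees at the children of $v$. We have $a(\{v\})=D(\{v\})=0$, and $a(t^{\uparrow w})=\tau(w)+1$ for a child $w$. Among $0,\dots,s$, the value farthest from $s/2-1/4$ is $s$ and the second farthest is $0$. This gives the rule. Moving the reference vertex from $w$ to $v$ raises $D(t^{\uparrow w})$ by $\I{\tau(w)=m}$, so additivity of $D$ gives \eqref{eq:count}.
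\end{proof}

\subsection{The law of the type}
Let $\nu$ have mean at most $1$, and put $p_a=\P{\tau(T_\nu)=a}$. Divide $(0,1]$ into intervals $I_a$ of length $p_a$, placed in the priority order. If a set of types has probability $v$, then the root has a child with type in that set with probability $g_\nu(v)$. Lemma~\ref{lem:rule} therefore gives
\begin{equation}\label{eq:system}
p_{a+1}=g_\nu(I_a)=p_a-\psi_\nu(I_a)\qquad(0\le a\le s-2).
\end{equation}
All $p_a$ are positive, because $p_0\ge\nu_0>0$ and $g_\nu$ is strictly increasing. We write $\theta_a=p_{a+1}/p_a\in(0,1]$. This is the average slope of $g_\nu$ on $I_a$.

\section{Packing numbers and repeats}\label{sec:coupling}

A \emph{block system} is a family $(B_a)_{0\le a<s}$ of consecutive integer intervals, possibly empty, which start at position $1$ and are placed in the priority order. Write $N_a=\#B_a$, and define
\begin{equation}\label{eq:Phi}
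\Phi_a=N_a-\sum_{j=a}^{m-1}\Lambda(B_j)\quad(a<m),\qquad
\Phi_a=N_a+\sum_{j=m}^{a-1}\Lambda(B_j)\quad(a\ge m).
\end{equation}
One should think of $N_a$ as a guess for the number of vertices of type $a$.

\begin{prop}\label{prop:sandwich}
Let $T$ have $n\ge2$ vertices and be uniform given its degree statistic. For every deterministic block system with $\sum_aN_a=n-1$, and every real $x$,
\[
\P{\cP_s(T)>x+2}\le\P{\max_a\Phi_a>x},\qquad
\P{\cP_s(T)<x-1}\le\P{\min_a\Phi_a<x}.
\]
\end{prop}

\begin{proof}
Condition on the degree statistic, and take vertices $1,\dots,n$ with these out-degrees. A vertex of out-degree $d$ owns $d$ ordered \emph{slots}. A plane tree on these vertices is a placement of all but one of them into the $n-1$ slots, without cycles. Forgetting the names of the vertices in a uniform such tree produces the law of $T$.

Order the slots uniformly at random, so that their owners form the list. Give the label $a$ to the slots whose positions lie in $B_a$. Then label each vertex by the rule of Lemma~\ref{lem:rule}, using the labels of its slots in place of the types of its children. For $a\le s-2$, a vertex has label $a+1$ exactly when its first slot lies in $B_a$. Hence
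\begin{equation}\label{eq:labels}
\#\{\text{vertices with label }a+1\}=N_a-\Lambda(B_a)\qquad(0\le a\le s-2).
\end{equation}

\emph{Step 1: building the tree.} Fix a direction, $+$ or $-$. While some slot is empty, take the smallest unplaced vertex whose own slots are all filled. It exists, because there is one more unplaced vertex than there are empty slots. If its label is $a$, search through $a,a\pm1,a\pm2,\dots$ modulo $s$ until reaching a label carried by an empty slot. Place the vertex in a uniformly chosen empty slot with that label. This is the parking rule of \cite{KW}, run on a circle of labels. Each vertex is placed before its parent, so the outcome is a tree.

We claim that this tree is uniform. Let the history record the placements made so far and the labels of the filled slots. It determines the next vertex, its label, and the label at which its search stops. Given the history, the remaining labels are arranged uniformly on the empty slots, since the history is equally likely under all such arrangements. Thus the next slot is uniform among all empty slots.

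Now fix a tree $t$, and suppose that the placements so far agree with $t$ and leave $k\ge1$ slots empty. All slots in the subtree of the next vertex are filled, so this vertex is not the root of $t$. It is placed as in $t$ with probability $1/k$. Every $t$ therefore has probability $1/(n-1)!$. This proves the claim, and we call the outcome $T$.

\emph{Step 2: the flow of the searches.} In direction $+$, let $F_a$ be the number of searches that step from $a-1$ to $a$. In direction $-$, let $F_a$ be minus the number that step from $a$ to $a-1$. Indices are taken modulo $s$. If $\hat N_a$ counts the non-root vertices with label $a$, then in both cases
\[
\hat N_a+F_a=N_a+F_{a+1}.
\]
Put $Y=\hat N_m+F_m=N_m+F_{m+1}$. Summing the last identity gives
\[
Y-F_{a+1}=
\begin{cases}
N_a-\sum_{j=a}^{m-1}(N_j-\hat N_{j+1})&\text{if }a<m,\\
N_a+\sum_{j=m}^{a-1}(N_j-\hat N_{j+1})&\text{if }a\ge m.
\end{cases}
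\]
By \eqref{eq:labels}, the right side differs from $\Phi_a$ by at most $1$, the difference coming from the root. No search ever steps away from the label of the last slot to be filled, so one of the $F_a$ vanishes. Hence
\begin{equation}\label{eq:Y}
\min_a\Phi_a-1\le Y\le\max_a\Phi_a+1 .
\end{equation}

\emph{Step 3: turning labels into types.} Suppose that a vertex with label $a$ occupies a slot with label $b\ne a$. Subdivide the edge to its parent by inserting $j$ vertices, where $0<j<s$ and $j\equiv b-a$ modulo $s$. Do this for all such vertices. Call the result $T^*$, and let $E$ be the number of subdivided edges. A vertex with one child has the type of that child plus one, modulo $s$. By induction from the leaves, every original vertex has type in $T^*$ equal to its label, and the inserted vertices have types $a+1,\dots,a+j$ modulo $s$.

In direction $+$, exactly $F_m$ inserted vertices have type $m$. Subdivision does not decrease distances, so \eqref{eq:count} gives
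\[
\cP_s(T)\le\cP_s(T^*)\le Y+1 .
\]
In direction $-$, a subdivided edge contains an inserted vertex of type $m$ unless the corresponding search stepped from $m$ to $m-1$. So $\cP_s(T^*)\ge\hat N_m+E+F_m=Y+E$. Now subdivide further, until each of the $E$ edges contains exactly $s$ inserted vertices. The original vertices regain the types that they had in $T$, and by \eqref{eq:count} the packing number becomes $\cP_s(T)+E$. Thus $\cP_s(T)+E\ge\cP_s(T^*)$, and so $\cP_s(T)\ge Y$.

Combined with \eqref{eq:Y}, the two directions prove the two inequalities.
\end{proof}

\section{Concentration of the packing number}\label{sec:conc}

In this section we prove Proposition~\ref{prop:criterion}. Throughout, $T$ is $(\nu,A)$-regular, and $C$ denotes constants that depend only on $A$. We write $X(S)=\Lambda(S)-\Psi(S)$. Given $\kappa\ge2$, we put
\[
h(y)=\kappa^{1/4}y^{3/4}.
\]
For $y\ge\kappa$ we have $h(y)\le y$, $h'(y)<1$, $h(2y)\le2h(y)$ and $h(4y)\le3h(y)$.

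\subsection{A maximal inequality}
There may be many more blocks than packing centres, so we need a bound that does not depend on the number of blocks.

\begin{lem}\label{lem:maximal}
Let $S_1,\dots,S_r\subset\N$ be disjoint finite intervals, let $U_i=S_1\cup\dots\cup S_i$, and let $0<\eta\le1$. With probability at least $1-Ce^{-\eta^2\kappa/C}$,
\[
|X(U_i)|\le\eta\,h\big(\kappa+\Psi(U_{i-1})+G(S_i)\big)\qquad\text{for all }1\le i\le r .
\]
\end{lem}

\begin{proof}
We first show that for $1\le u\le z$,
\begin{equation}\label{eq:chain}
\P{|X(U_i)|>10u\text{ for some }i\text{ with }\Psi(U_i)\le z}\le Ce^{-u^2/(Cz)} .
\end{equation}
We may assume that $u^2/z$ is large. List the elements of $S_1$, then those of $S_2$, and so on. Let $U(y)$ be the longest initial segment with $\Psi(U(y))\le y$. Each element has $\Psi$-weight in $(0,1]$. So $U(0)=\emptyset$, and $\Psi(U(y')\setminus U(y))\le y'-y+1$ for $y<y'$.

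Let $J$ be the largest integer with $z2^{-J}\ge u$. For $0\le j\le J$, divide $(0,z]$ into $2^j$ equal intervals $(y,y']$, and require that $|X(U(y')\setminus U(y))|\le u2^{-j/4}$ for each of them. By \eqref{eq:regular}, some requirement fails with probability at most
\[
\sum_{j\ge0}2^jA\exp\Big(-\frac{2^{j/2}u^2}{3Az}\Big)\le Ce^{-u^2/(Cz)} .
\]
If none fails, then $|X(U(y))|\le u\sum_j2^{-j/4}\le7u$ for every multiple $y\le z$ of $z2^{-J}$. Each $U_i$ with $\Psi(U_i)\le z$ lies between two consecutive such segments, whose $\Psi$-weights differ by at most $2u+1$. Since $\Lambda$ and $\Psi$ are monotone, \eqref{eq:chain} follows.

To prove the lemma we may assume that $\eta^2\kappa$ is large. Apply \eqref{eq:chain} with $z=2^k\kappa$ and $u=\eta h(z)/40$ for every $k\ge0$. Here $u^2/z=2^{k/2}\eta^2\kappa/1600$. So, outside an event of probability $Ce^{-\eta^2\kappa/C}$,
\begin{equation}\label{eq:envelope}
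|X(U_i)|\le\tfrac12\eta\,h\big(\kappa+\Psi(U_i)\big)\qquad\text{for all }i .
\end{equation}
This gives the required bound for those $i$ with $\Psi(S_i)\le\kappa+\Psi(U_{i-1})$.

At each remaining index, $\kappa+\Psi(U_i)$ is at least twice $\kappa+\Psi(U_{i-1})$. So at the $j$th remaining index we have $y:=\kappa+\Psi(U_{i-1})+G(S_i)\ge2^{j-1}\kappa$. By \eqref{eq:regular} with $z=G(S_i)$,
\[
\P{|X(S_i)|\ge\tfrac12\eta h(y)}\le A\exp\Big(-\frac{2^{(j-1)/2}\eta^2\kappa}{8A}\Big).
\]
We sum over $j$, and use $|X(U_i)|\le|X(U_{i-1})|+|X(S_i)|$ together with \eqref{eq:envelope}.
\end{proof}

\subsection{Choosing the blocks}
Let $p_a$, $I_a$ and $\theta_a$ be as in \eqref{eq:system}, so that $K=np_m$. If we could take $B_a=nI_a$ and replace $\Lambda$ by $\Psi$, then every $\Phi_a$ would equal $K$. We perturb this choice so as to absorb the errors allowed by Lemma~\ref{lem:maximal}.

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
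Fix $0<\eps\le1/3$ and $\kappa\ge2$. We construct an \emph{upper} block system, assuming $\kappa\ge K$, and a \emph{lower} one, assuming $\kappa=K$. Put $y_a=\kappa p_a/p_m$, so that $\kappa=y_m\le y_{m-1}\le\dots\le y_0$. For $a<m$ put $\eps_a=\eps(\kappa/y_{a+1})^{1/4}$. The block lengths are defined successively, in the priority order, by
\[
\begin{array}{lll}
\text{upper:}&N_a=\lceil(1+\eps_a)y_a\rceil\quad(a<m),\qquad&N_b=\big\lfloor\kappa+1-\sum_{j=m}^{b-1}\Psi(B_j)\big\rfloor\quad(b\ge m),\\[4pt]
\text{lower:}&N_a=\lfloor(1-\eps_a)y_a\rfloor\quad(a<m),\qquad&N_b=\big\lfloor\kappa-1-\sum_{j=m}^{b-1}\Psi(B_j)\big\rfloor\quad(b\ge m).
\end{array}
\]
They are non-negative by induction, since $\Psi(B_j)\le N_j$.

\emph{Step 1: the positions of the blocks.} We claim that each upper block $B_a$ ends no earlier than $nI_a$, and that each lower block ends no later. We use induction along the priority order.

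Let $a<m$. The upper block $B_a$ starts no earlier than $nI_a$ and is at least as long, so it ends no earlier. By concavity of $G$, it also satisfies
\begin{equation}\label{eq:slopes}
G(B_a)\le\theta_aN_a,\qquad\Psi(B_a)\ge(1-\theta_a)N_a\ge\Psi(nI_a).
\end{equation}
For the lower block, all these comparisons are reversed.

Let $b\ge m$. Let $x$ and $x_0$ be the left endpoints of $B_b$ and $nI_b$, and let $\sum'$ denote summation over those $a<m$ that precede $b$. We have $x-G(x)=\sum'\Psi(B_a)+\sum_{j=m}^{b-1}\Psi(B_j)$, and similarly for $x_0$. Also $np_b=K-\sum_{j=m}^{b-1}\Psi(nI_j)$ by \eqref{eq:system}. Hence
\[
x+N_b=\Big\lfloor G(x)+\kappa\pm1+\sum\nolimits'\Psi(B_a)\Big\rfloor,\qquad
x_0+np_b=G(x_0)+K+\sum\nolimits'\Psi(nI_a).
\]
The claim follows from \eqref{eq:slopes} and the monotonicity of $G$. In the lower system we even get $x+N_b\le x_0+np_b-1$. Taking $b=s-1$, we see that the upper system has total length at least $n$, and the lower system has total length at most $n-1$.

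\emph{Step 2: bounding $\Phi$.} In each system, apply Lemma~\ref{lem:maximal} with $\eta=\eps/9$ to the sequence $B_{m-1},\dots,B_0$ and to the sequence $B_m,\dots,B_{s-1}$. We work on the event that both conclusions hold.

For $b\ge m$, we have $\sum_{j=m}^{b-1}\Psi(B_j)+G(B_b)\le\kappa+1$, and $N_b+\sum_{j=m}^{b-1}\Psi(B_j)$ is within $2$ of $\kappa$. So in both systems
\begin{equation}\label{eq:right}
|\Phi_b-\kappa|\le2+\eta h(2\kappa+1)\le2+\eps\kappa/3\qquad(b\ge m).
\end{equation}

Now let $a<m$, and write $y=y_{a+1}$, $W=G(B_a)$ and $Z=\sum_{j=a+1}^{m-1}\Psi(B_j)$. The lemma gives
\begin{equation}\label{eq:left}
|\Phi_a-(W-Z)|\le\eta\,h(\kappa+W+Z).
\end{equation}
On $W,Z\ge0$, both functions $W-Z\pm\eta h(\kappa+W+Z)$ increase in $W$ and decrease in $Z$. So we may insert one-sided bounds on $W$ and $Z$. Note that $(1-\theta_j)y_j=y_j-y_{j+1}$, that $\eps_ay=\eps h(y)$, and that
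\[
\sum_{j=a+1}^{m-1}\eps_j(y_j-y_{j+1})\ge\eps\int_\kappa^y(\kappa/z)^{1/4}\,dz=\tfrac43\eps\,(h(y)-\kappa).
\]
In the upper system, \eqref{eq:slopes} therefore gives
\[
W\le y+\eps h(y)+1,\qquad Z\ge y-\kappa+\tfrac43\eps\,(h(y)-\kappa).
\]
The two right sides and $\kappa$ add up to at most $4y$. So by \eqref{eq:left},
\[
\Phi_a\le\kappa+\tfrac43\eps\kappa+1-\tfrac13\eps h(y)+\eta h(4y)\le\kappa+\tfrac43\eps\kappa+1 .
\]
In the lower system we have instead
\[
W\ge y-\eps h(y)-1\ge0,\qquad Z\le y-\kappa-\tfrac43\eps\,(h(y)-\kappa),
\]
and the same computation gives $\Phi_a\ge\kappa-\frac43\eps\kappa-1$.

\emph{Step 3: correcting the total length.} In the lower system, lengthen the last block $B_{s-1}$ until the total length is $n-1$. This can only increase $\Phi_{s-1}$, and it changes no other $\Phi_a$.

In the upper system, intersect every block with $\{1,\dots,n-1\}$. This does not increase $\Phi_b$ for $b\ge m$. For $a<m$, the variable $\Phi_a$ is the number of non-repeats in $B_a$ minus the number of repeats in $B_{a+1}\cup\dots\cup B_{m-1}$. All positions from $n$ onwards are repeats. So $\Phi_a$ is unchanged if $B_a$ meets $\{1,\dots,n-1\}$, and it becomes non-positive otherwise.

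Proposition~\ref{prop:sandwich} and Step 2 now give
\begin{align*}
\P{\cP_s(T)>\kappa+\tfrac43\eps\kappa+4}&\le Ce^{-\eps^2\kappa/C}&&\text{if }\kappa\ge\max(K,2),\\
\P{\cP_s(T)<K-\tfrac43\eps K-3}&\le Ce^{-\eps^2K/C}&&\text{if }K\ge2 .
\end{align*}
In proving \eqref{eq:main} we may assume that $u\ge16$. For the upper tail, take $\kappa=K+u/4$ and $\eps=u/(12\kappa)$. The lower tail is empty unless $u\le K$, and in that case we take $\eps=u/(3K)$.
\end{proof}

\section{Counting repeats}\label{sec:repeats}

This section proves Proposition~\ref{prop:regular}.

\subsection{A fixed degree statistic}
Let $d_v$ be the out-degree of $v$, and let $\nu=\dstat/n$. We first compare $\e\Lambda(S)$ with $\Psi(S)$. Let $w_i$ be the probability that position $i$ is not a repeat. For $i\le n-1$,
\[
w_i=\sum_{v:\,d_v\ge1}\frac{d_v}{n-1}\prod_{j=1}^{d_v-1}\Big(1-\frac{i-1}{n-1-j}\Big)_+
\le\frac n{n-1}G'(i-1)\le G'(i-1)+\frac1n .
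\]
Since $G(i)-G(i-1)\ge G'(i)$, the positive parts of $w_i-(G(i)-G(i-1))$ add up to at most $2$. The same is true of the negative parts, because $\sum_iw_i=n-\dstat_0=G(n)$. Hence
\begin{equation}\label{eq:mean}
|\e\Lambda(S)-\Psi(S)|\le2\qquad\text{for every finite }S\subset\N .
\end{equation}
It remains to bound the deviations of $\Lambda(S)$ from its mean. For this we may assume that $S\subset\{1,\dots,n-1\}$.

We use McDiarmid's form of Talagrand's inequality \cite{McD}. Let $Z\ge0$ be an integer-valued function of a uniform permutation. Suppose that a transposition changes $Z$ by at most $2$, and that whenever $Z=k$, some $2k$ values of the permutation certify that $Z\ge k$. Then, for a median $z$ of $Z$ and an absolute constant $C$,
\[
\P{|Z-z|\ge u}\le C\exp\big(-u^2/(C(z+u))\big).
\]
Integrating gives $|\e Z-z|\le C'(1+\sqrt z)$. So the bound also holds with $z=\e Z$, after enlarging $C$.

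The variable $\Lambda(S)$ satisfies both conditions. A transposition moves the first occurrences of at most two vertices, and a repeat is certified by two positions. With \eqref{eq:mean}, this proves \eqref{eq:regular} for $z=\Psi(S)$.

Now let $S=(x,y]$ be an interval, and let $W=\#S-\Lambda(S)$ count the vertices that first occur in $S$. Let $Y_v$ indicate that $v$ does not occur among the first $x$ positions. Let $r_v$ be the probability that $v$ occurs in $S$ given $Y_v=1$. The membership indicators of a uniform subset of given size are negatively associated. So are functions of disjoint groups of them that are all increasing or all decreasing \cite{JP}. We apply this first to the slots in $S$, given the first $x$ slots, and then to the $Y_v$. For every real $\lambda$ we obtain
\[
\e e^{\lambda W}\le\e\prod_v\big(1+(e^\lambda-1)r_vY_v\big)\le\prod_v\big(1+(e^\lambda-1)r_v\e Y_v\big)\le\exp\big((e^\lambda-1)\e W\big).
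\]
Thus $\P{|W-\e W|\ge u}\le2\exp(-u^2/(2(\e W+u)))$. With \eqref{eq:mean}, this proves \eqref{eq:regular} for $z=G(S)$.

\subsection{Bienaym\'e trees}
Let $G,\Psi$ be defined from $\mu$, and let $\hat G,\hat\Psi$ be defined from the empirical degree distribution of $T_n$. By the previous subsection, \eqref{eq:regular} holds for $\hat G,\hat\Psi$ conditionally on the degrees. Also $\hat\Psi(S)-\Psi(S)=G(S)-\hat G(S)$. It therefore suffices to prove that
\begin{equation}\label{eq:annealed}
\P{|\hat G(S)-G(S)|\ge u}\le C\exp\left(-\frac{u^2}{C(\min(G(S),\Psi(S))+u)}\right)
\end{equation}
with $C=C(\mu)$, and to use both bounds with $u/2$ in place of $u$.

Let $S'=[0,1]\cap\bigcup_{i\in S}(\frac{i-1}n,\frac in]$, and let $z$ be its Lebesgue measure. Then
\[
\hat G(S)=\sum_{i=1}^nf(d_i),\qquad\text{where }f(k)=\int_{S'}k(1-v)^{k-1}\,dv\in[0,1].
\]
We have $\e f(\xi_1)=G(S)/n$, so the variance of $f(\xi_1)$ is at most $G(S)/n$.

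For a second bound, note that $f(0)=0$, $f(1)=z$, and $|f(k)-z|\le\min(1,kz)$ for $k\ge2$. Criticality gives $\mu_0=\sum_{k\ge2}(k-1)\mu_k$. Hence
\[
\e(f(\xi_1)-z)^2\le2\sum_{k\ge2}\mu_k\min(kz,k^2z^2)\le12\sum_{k\ge2}\mu_k\big((1-z)^k-1+kz\big)=12\psi_\mu(z).
\]
The second inequality follows from Taylor's formula when $kz\le1$, and then from convexity in $z$ when $kz>1$. Since $\psi_\mu'$ is increasing, $\psi_\mu(z)\le\int_{S'}\psi_\mu'\le\Psi(S)/n$.

So the variance of $f(\xi_1)$ is at most $12\min(G(S),\Psi(S))/n$. Split $\sum_if(d_i)$ into two halves. Lemma~\ref{lem:density} and Bernstein's inequality, applied to each half, give \eqref{eq:annealed}. This completes the proof of Proposition~\ref{prop:regular}.\qed

\section{Packing the unconditioned tree}\label{sec:constant}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
We use \eqref{eq:system} with $\nu=\mu$. Write $\psi=\psi_\mu$, $c=p_m$ and $w(v)=\sqrt{\psi(v)^2+4c^2}$. For $0\le k\le m$, let $V_k=\sum_{j=m-k}^{m+k-1}p_j$. By \eqref{eq:order}, the corresponding $2k$ intervals $I_j$ fill $(0,V_k]$. Summing and multiplying the equations \eqref{eq:system} gives
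\begin{equation}\label{eq:invariants}
p_{m-k}-p_{m+k}=\psi(V_k),\qquad
p_{m-k}\,p_{m+k}=c^2\,\frac{\theta_m\cdots\theta_{m+k-1}}{\theta_{m-1}\cdots\theta_{m-k}} .
\end{equation}

Fix $\eps\in(0,1/2)$. Since $\psi'(0)=0$, there is $\delta\in(0,1)$ with $\psi'(\delta)\le\eps$. Note that $\psi(\delta)>0$. All implicit constants below are absolute.

Suppose that $V_k\le\delta$. The slopes $\theta_j$ in \eqref{eq:invariants} then lie in $[1-\eps,1]$. Along the priority order they decrease, by concavity of $g_\mu$, and they alternate between the numerator and the denominator. So the fraction lies between $1-\eps$ and $(1-\eps)^{-1}$. From $(x+y)^2=(x-y)^2+4xy$ we get
\[
p_{m-k}+p_{m+k}=(1+O(\eps))\,w(V_k).
\]

For $k<m$, the step $(V_k,V_{k+1}]$ consists of $I_{m+k}$ and $I_{m-k-1}$. We have $g_\mu(I_{m-k-1})=p_{m-k}$. So $I_{m-k-1}$ has length at least $p_{m-k}$, and its part inside $(0,\delta]$ has length at most $p_{m-k}/(1-\eps)$. Also $0\le w'\le\eps$ on $(0,\delta]$, so $w=(1+O(\eps))w(V_k)$ on the part of the step inside $(0,\delta]$. Thus each step contained in $(0,\delta]$ contributes $1+O(\eps)$ to $\int dv/w(v)$. The part below $\delta$ of a step that crosses $\delta$ contributes $O(1)$.

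A step with $V_k>\delta$ has length at least $p_{m-k}\ge\psi(\delta)$, so there are at most $1/\psi(\delta)$ such steps. The integral over $(\delta,1]$ is also at most $1/\psi(\delta)$. Finally, $(V_m,1]$ consists of at most two intervals $I_b$ with $b\ge m$. It has length at most $2c$, so it contributes at most $1$. Altogether,
\[
\int_0^1\frac{dv}{w(v)}=(1+O(\eps))\,m+O\big(1+1/\psi(\delta)\big).
\]
Let $s\to\infty$, and then let $\eps\to0$.
\end{proof}

\section{Packing the continuum trees}\label{sec:crt}

\begin{proof}[Proof of Theorem~\ref{thm:crt}]
Let $\mu$ have generating function $x+(1-x)^\alpha/3$, so that $\psi_\mu(v)=v^\alpha/3$. Put $a_n=n/(n/3)^{1/\alpha}$. By Duquesne's theorem \cite{Duq}, $a_n^{-1}T_n$ converges in distribution to $\cT_\alpha$ in the Gromov--Hausdorff topology. We may assume that the convergence is almost sure. Then, for $0<\delta_-<\delta<\delta_+$ and all large $n$,
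\[
\cP_{\delta_+a_n}(T_n)\le\cP_\delta(\cT_\alpha)\le\cP_{\delta_-a_n}(T_n).
\]
Here $q(r)=(3/r)^{1/(\alpha-1)}$, so Theorem~\ref{thm:bien}(ii) gives $nc_{\lceil\delta_\pm a_n\rceil}(\mu)\to K_{\delta_\pm}$. Apply Theorem~\ref{thm:bien}(i), let $n\to\infty$, and then let $\delta_\pm\to\delta$. This proves the inequality.

Define $\delta_k$ by $K_{\delta_k}=k$. By the Borel--Cantelli lemma, almost surely $\cP_{\delta_k}(\cT_\alpha)=k+O(\sqrt{k\log k})$. Monotonicity in $\delta$ extends this to all small $\delta$. The last assertion follows from $\cT=\sqrt2\,\cT_2$ and $\fC=2\fC_2$.
\end{proof}

\section{Burning the tree}\label{sec:burn}

Let $\mu$ be critical with finite variance $\sigma^2$, and put $\ell=(n/\sigma^2)^{1/3}$. We write whp for ``with probability tending to $1$''. We will cut $T_n$ into pieces whose empirical distribution has a limit that does not depend on $\mu$. An optimal burning of one large tree can then be copied, piece by piece, onto any other.

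Sorting balls by decreasing radius shows the following, for every real $k$.
\begin{equation}\label{eq:sort}
\parbox{0.82\textwidth}{If $t$ is covered by open balls, of which at most $(k-r)_+$ have radius at least $r$ for each $r>0$, then $\cB(t)\le k$.}
\end{equation}
In particular, $\cB(T_n)\le2\ell+\cC_{2\ell}(T_n)$. In the other direction, $\cB(t)\le k$ implies $\cC_k(t)\le k$. By Theorem~\ref{thm:bien}, for fixed $x>0$ the variable $\cC_{x\ell}(T_n)/\ell$ concentrates at $\fC/(4x^2)$, and $\fC/16<1$. So for some $C=C(\mu)$,
\begin{equation}\label{eq:apriori}
\cB(T_n)\ge\big((\fC/4)^{1/3}-o(1)\big)\ell\ \text{ whp},\qquad \P{\cB(T_n)>3\ell}\le Ce^{-\ell/C}.
\end{equation}
Since $\cB(T_n)\le n$, it is enough to prove Theorem~\ref{thm:burn} with convergence in probability.

\subsection{Cutting the tree into pieces}
Fix $L>1$ and let $M=Ln/\ell$. A \emph{piece} is a subtree $T_n^{\uparrow v}$ that is maximal among those with at most $M$ vertices. It is \emph{large} if it has at least $M/\sqrt L$ vertices. Pieces are disjoint, so at most $\ell/\sqrt L$ of them are large. Condition on the vertices outside the pieces, on their out-degrees, and on the size of each piece. By the product form of the law of $T_n$, the pieces are then independent size-conditioned Bienaym\'e trees.

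\begin{lem}\label{lem:pieces}
The proportion of vertices outside the large pieces tends in probability to $\frac2\pi\arcsin(L^{-1/4})$. The measure $\ell^{-1}\sum_{Q\text{ large}}\delta_{Q/\ell}$ on the Gromov--Hausdorff space converges weakly, in probability, to a deterministic finite measure $\pi_L$ that does not depend on $\mu$.
\end{lem}

\begin{proof}
Call an interval of $\Z$ a \emph{tree interval} if the $\xi_j$ on it form the depth-first out-degree sequence of a tree. The tree intervals containing $i$ are nested. Let $Z_i$ be the largest of their lengths that does not exceed $M$, with $Z_i=0$ if there is none.

Given a tree $t$ with a marked vertex, the probability that its sequence occurs with the marked vertex at $i$ is $\P{T_\mu=t}$. Decompose $t$ along the path from the marked vertex to the root, as in \cite{AldFringe}. This shows that the lengths of the tree intervals containing $i$ form a delayed renewal sequence. An increment is distributed as one plus the total size of $\hat\xi-1$ independent copies of $T_\mu$, where $\P{\hat\xi=d}=d\mu_d$. We have $\e[\hat\xi-1]=\sigma^2$ and $\P{\#T_\mu>x}\sim\sqrt{2/(\pi\sigma^2x)}$. So the increments have a regularly varying tail of index $-1/2$. By the Dynkin--Lamperti theorem \cite[Section 8.6]{BGT}, $Z_i/M$ converges in distribution to the arcsine law, with density $1/(\pi\sqrt{y(1-y)})$ on $(0,1)$.

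The variable $Z_i$ depends only on the $\xi_j$ with $|j-i|<M$, and $M=o(n)$. By Chebyshev's inequality, the empirical distribution of $Z_i/M$ over about $n/3$ consecutive indices converges in probability to the arcsine law. By Lemma~\ref{lem:density}, the same holds on each third of the cyclic sequence $(d_1,\dots,d_n)$. In that sequence, $Z_i$ is the size of the piece containing the $i$th vertex, or $0$ if there is no such piece. This proves the first assertion. It also shows that, in probability,
\[
\frac1\ell\sum_{Q\text{ large}}\delta_{\#Q/M}\to\frac{\I{L^{-1/2}\le y\le1}}{\pi L\,y^{3/2}\sqrt{1-y}}\,dy .
\]
If $j/M\to y>0$, then $T_j/\ell$ converges in distribution to $\sqrt{yL}\,\cT$, by Aldous' theorem \cite{AldCRT}. The second assertion now follows from the conditional independence of the pieces. The measure $\pi_L$ is the mixture of the laws of $\sqrt{yL}\,\cT$ under the limit displayed above.
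\end{proof}

\begin{lem}\label{lem:rest}
Fix $x,\eps>0$. For all sufficiently large $L$, whp every tree $R$ obtained from $T_n$ by deleting a collection of large pieces satisfies
\[
\cC_{x\ell}(R)\le\Big(\frac{\fC}{4x^2}\cdot\frac{\#R}n+\eps\Big)\ell .
\]
\end{lem}

\begin{proof}
Let $s=2\lceil x\ell\rceil-1$ and $c=c_s(\mu)$. Then $\cC_{x\ell}=\cP_s$ and $nc\sim\fC\ell/(4x^2)$. Put $\Delta=\sum_{Q\text{ large}}|\cP_s(Q)-c\,\#Q|$. Given the sizes of the pieces, the summands are independent. By Theorem~\ref{thm:bien}(i), their second moments add up to $O(\ell)$, with a constant depending only on $\mu$ and $x$. By the Cauchy--Schwarz and Chebyshev inequalities, $\Delta=O(\ell L^{-1/4})$ whp. Repeated use of \eqref{eq:cut} gives
\[
\cP_s(R)\le\cP_s(T_n)-c\,(n-\#R)+\Delta+\ell/\sqrt L .
\]
Since $\cP_s(T_n)=nc+o_{\mathrm p}(\ell)$, the lemma follows.
\end{proof}

\subsection{Copying a burning}

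\begin{proof}[Proof of Theorem~\ref{thm:burn}]
Let $T=T_n$. Let $T'$ be an independent conditioned Bienaym\'e tree, with a critical finite variance offspring distribution $\mu'$, size $n'$ and corresponding scale $\ell'$. Let $n,n'\to\infty$ at arbitrary rates. Put $b=\cB(T)/\ell$, which lies in $[1,3]$ whp by \eqref{eq:apriori}. We claim that for each $\eps\in(0,1)$,
\begin{equation}\label{eq:copy}
\cB(T')\le(b+16\eps)\ell'\qquad\text{whp}.
\end{equation}

Choose $L\ge\eps^{-2}$ so large that $\frac2\pi\arcsin(L^{-1/4})<\eps$ and that Lemma~\ref{lem:rest} holds for $T'$ with $x=1$. The Gromov--Hausdorff space is separable. So there are finitely many disjoint $\pi_L$-continuity sets, each of positive measure and of diameter less than $\eps$, such that the complement of their union has measure less than $\eps/L$. We call these sets \emph{classes}. A large piece of $T$ or $T'$ is \emph{good} if its rescaling lies in a class. There is a constant $N$ such that every space in every class is covered by at most $N$ balls of radius $3\eps$.

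By Lemma~\ref{lem:pieces}, whp at most $2\eps n'$ vertices of $T'$ lie outside the good pieces. By Lemma~\ref{lem:rest}, whp they are covered by at most $8\eps\ell'$ balls of radius $\ell'$. It remains to cover the good pieces of $T'$.

Fix an optimal burning of $T$. A good piece $Q$ of $T$ is covered by the balls of this burning that are centred in $Q$, together with one extra ball of radius $b\ell$ at the root of $Q$. Consider these balls for all good pieces together. None has radius above $b\ell$. For $0\le x\le b$, at most $(b-x+\eps)\ell+1$ have radius at least $x\ell$. In each $Q$, choose at most $N$ points whose balls of radius $3\eps\ell$ cover $Q$, and for each point keep one of our balls that contains it. The kept balls cover $Q$ once their radii are increased by $3\eps\ell$.

For each good piece $Q'$ of $T'$, independently choose a uniform good piece $Q$ of $T$ in the same class. There is a correspondence between $Q/\ell$ and $Q'/\ell'$ with distortion less than $2\eps$. Move the centres of the kept balls of $Q$ along it, and replace each original radius $x\ell$ by $(x+5\eps)\ell'$. The new balls cover $Q'$.

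By Lemma~\ref{lem:pieces}, in each class the numbers of pieces of $T'$ and of $T$ have ratio $(1+o_{\mathrm p}(1))\ell'/\ell$. Condition on $T$ and $T'$, and let $0\le x\le b$. The number of new balls of radius at least $(x+5\eps)\ell'$ is a sum of at most $\ell'$ independent variables bounded by $N$. Its mean is at most $(b-x+\eps+o_{\mathrm p}(1))\ell'$. Apply Chebyshev's inequality at the multiples of $\eps$, and use monotonicity in $x$. We find that whp this number is at most $(b-x+3\eps)\ell'$ for all $x\in[0,b]$.

We have now covered $T'$ by balls of radius at most $(b+5\eps)\ell'$. For each $r$ up to this value, at most $(b+16\eps)\ell'-r$ of them have radius at least $r$. So \eqref{eq:sort} gives \eqref{eq:copy}.

By symmetry, $\cB(T)/\ell-\cB(T')/\ell'\convp0$. The two variables are independent and tight. Independent variables that are almost surely equal are constant. So all subsequential limits, for all offspring distributions, equal one constant $\fB$. By \eqref{eq:apriori}, $\fB^3\ge\fC/4$.

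For the upper bound, fix $\beta$ with $\beta^3>3\fC/4$ and an integer $k\ge1$, and put $x_i=i\beta/k$. Since $\sum_{i\le k}3i^2\ge k^3$, we can divide the large pieces of $T_n$ into groups $\cG_1,\dots,\cG_k$ such that $\cG_i$ has at most $3i^2n/k^3+M$ vertices. Let $R_i$ be $T_n$ with the large pieces outside $\cG_i$ deleted. We have
\[
\frac{\fC}{4x_i^2}\cdot\frac{3i^2}{k^3}=\frac{3\fC}{4\beta^2k}<\frac\beta k .
\]
So for $L$ large enough, Lemmas~\ref{lem:pieces} and~\ref{lem:rest} show that whp each $R_i$ is covered by at most $\beta\ell/k$ balls of radius $x_i\ell$. The trees $R_i$ cover $T_n$, and \eqref{eq:sort} gives $\fB\le\beta(1+1/k)$. Hence $\fB^3\le3\fC/4$.
\end{proof}

\appendix

\section{The centring must depend on the degrees}\label{app:example}

\begin{prop}
There are a critical $\mu$ and sequences $(n_k)$ and $(s_k)$ such that $n_kc_{s_k}(\mu)\to\infty$ and $\cP_{s_k}(T_{n_k})/(n_kc_{s_k}(\mu))\to\infty$ in probability.
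\end{prop}

\begin{proof}
We choose integers $2=D_1<D_2<\cdots$ inductively. Let $\mu$ give mass $2^{-j}/D_j$ to each $D_j$, and the remaining mass to $0$. Then $\mu$ is critical. Define $\nu_k$ in the same way, using only $D_1,\dots,D_k$.

The law $\nu_k$ has mean $1-2^{-k}$, and the type of a tree is at most its height. So $c_s(\nu_k)\le(1-2^{-k})^{m}$, which is exponentially small in $s$. On the other hand, exponential tilting does not change the size-conditioned tree, and $\nu_k$ has a critical tilt $\tilde\nu_k$ with finite support. By Theorem~\ref{thm:bien}, under $\nu_k$ we have $\cP_s(T_n)/n\convp c_s(\tilde\nu_k)$, and this limit has order $s^{-2}$. We can therefore choose $s_k$, and then $n_k$, such that for $\nu=\nu_k$,
\[
n_kc_{s_k}(\nu)>k\qquad\text{and}\qquad\mathbf P_\nu\{\cP_{s_k}(T_{n_k})>k\,n_kc_{s_k}(\nu)\}>1-1/k .
\]
By Scheff\'e's lemma, $c_{s_k}(\nu)$ and the law of $T_{n_k}$ are continuous in $\nu$ at $\nu_k$. The total variation distance between $\mu$ and $\nu_k$ is at most $1/D_{k+1}$. So both inequalities hold for $\nu=\mu$ if $D_{k+1}$ is chosen large enough.
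\end{proof}

\begin{thebibliography}{99}

\bibitem{AldFringe} D.~Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.} 1:228--266, 1991.

\bibitem{AldCRT} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21:248--289, 1993.

\bibitem{ABDH} C.~Atamanchuk, S.~Briend, S.~Donderwinkel and E.~Herrera. Packing and covering random trees. arXiv:2610.40150, 2026.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{DEP} L.~Devroye, A.~Eide and P.~Pra\l at. Burning random trees. arXiv:2404.01545, 2024.

\bibitem{Duq} T.~Duquesne. A limit theorem for the contour process of conditioned Galton--Watson trees. \emph{Ann. Probab.} 31:996--1027, 2003.

\bibitem{DLG} T.~Duquesne and J.-F.~Le Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} 131:553--603, 2005.

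\bibitem{Janson} S.~Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surv.} 9:103--252, 2012.

\bibitem{JP} K.~Joag-Dev and F.~Proschan. Negative association of random variables with applications. \emph{Ann. Statist.} 11:286--295, 1983.

\bibitem{KW} A.~G.~Konheim and B.~Weiss. An occupancy discipline and applications. \emph{SIAM J. Appl. Math.} 14:1266--1274, 1966.

\bibitem{McD} C.~McDiarmid. Concentration for independent permutations. \emph{Combin. Probab. Comput.} 11:163--178, 2002.

\bibitem{MM75} A.~Meir and J.~W.~Moon. Relations between packing and covering numbers of a tree. \emph{Pacific J. Math.} 61:225--233, 1975.

\bibitem{MM77} A.~Meir and J.~W.~Moon. Packing and covering constants for certain families of trees. I, \emph{J. Graph Theory} 1:157--174, 1977; II, \emph{Trans. Amer. Math. Soc.} 233:167--178, 1977.

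\bibitem{Pittel} B.~Pittel. Normal convergence problem? Two moments and a recurrence may be the clues. \emph{Ann. Appl. Probab.} 9:1260--1302, 1999.

\bibitem{Was} J.~W\"astlund. Slither code and the independence number of a random tree. arXiv:2106.02330, 2021.

\end{thebibliography}

\end{document}
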